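\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\be}{\bm\beta}
\newcommand{\bt}{\bm\beta_{\rm t}}
\newcommand{\bh}{\hat{\bm\beta}}
\newcommand{\bs}{\tilde{\bm\beta}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{Optimal Rates for One-Pass Subsampling\\ in Big Data Regressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Optimal subsampling for a generalized linear model with $p$ parameters approximates the maximum likelihood estimator of $n$ observations by a weighted estimator based on $r$ of them, with an error of order $r^{-1/2}$. This paper determines how much better a single pass over the data can do. A balanced subsampling algorithm with design-unbiased weights is shown to have error $O_P(n^{-1}\log n)$ with only $(p+1)(p+2)/2$ points, after a pilot of slowly growing size. For bounded covariates and analytic links its error is at most $n^{-1}\exp\{-(1/2+o(1))(p!\,r)^{1/p}\log r\}$. For logistic and Poisson regression, the best accuracy attainable when a block of the data is replaced by $r$ weighted points is found, including the constant in the exponent, and the algorithm attains it. The exact exponent is also found when the block may be replaced by an arbitrary summary. At equal memory it is larger by the factor $(p+1)^{1/(p+1)}$.
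\end{abstract}

\noindent{\it Key words:} balanced sampling; generalized linear models; lower bounds; massive data.

\section{Introduction}

When a data set is too large for repeated Newton--Raphson iterations, a common remedy is to fit the model to a weighted subsample. Extending the work of \citet{WZM18} on logistic regression, \citet{Ai21} developed this approach for generalized linear models (GLMs) with possibly non-canonical links. They proved that the inverse probability weighted estimator from $r$ independent draws lies within $O_P(r^{-1/2})$ of the full data maximum likelihood estimator (MLE), and they found the probabilities that minimize its asymptotic variance. Their algorithm uses a pilot sample and one pass over the $n$ observations.

Much of the later work reduces the variance and keeps the rate $r^{-1/2}$. Examples are Poisson sampling \citep{Yu22}, sampled conditional likelihood \citep{WK22}, stratification \citep{WWH26} and pooling with the pilot \citep{WX26}. Faster rates have been obtained by correcting the subsample estimator with full data averages \citep{SWW23,SW24}. The one-step estimator of \citet{SW24} converges at the rate $\max(r^{-1},n^{-1/2})$ and is fully efficient if $r/\sqrt n\to\infty$. Outside subsampling, full efficiency in one pass is well known \citep{FGKS15}. The renewable estimator of \citet{LS20} stores an information matrix, and they report a distance of order $n^{-1}$ from the MLE. \citet{HAB17} summarize a GLM likelihood by polynomial approximation. To the best of our knowledge, it has not been determined how accurate a subsample of size $r$ can be, or how accurate any one-pass summary of comparable size can be.

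This paper addresses both questions. We keep the weighted log-likelihood of \citet{Ai21} and the unbiasedness of its weights, but make the selections dependent. With a pilot of size $r_0$ and $r=\binom{p+k}{p}$ retained points, $k\ge3$, the error becomes $O_P(n^{-1}r_0^{1-k/2})$. Thus a subsample whose size does not grow with $n$ is fully efficient. When $k$ grows with $r$, the error is $n^{-1}$ times a factor that decreases faster than any power of $r$. We then prove lower bounds for logistic and Poisson regression, with independent observations from the model. They match the factor $n^{-1}$ and the constant in the exponent.

The elementary step of the algorithm is classical. It is Carath\'eodory elimination, randomized as in the cube method of \citet{DT04}. The same elimination underlies the recombination of \citet{LL12} and the exact least squares coresets of \citet{MJF19}. Taylor expansions were used to construct coresets by \citet{KL19}, and expanding about a running estimate is the idea of renewable estimation. Our lower bounds use a one-way communication argument, as in \citet{DKS19} and \citet{QL24}, and a count modelled on the entropy of analytic functions \citep{KT59}. The contribution here is the rate and the proof of its optimality.

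Section~\ref{sec:prelim} gives the model, the algorithm and the error bound. Section~\ref{sec:opt} contains the optimality results. Section~\ref{sec:practice} discusses implementation and the limits of the results. All proofs are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Models and Assumptions}

Let $z_i=(\bm x_i,y_i)$, $i=1,\dots,n$, be independent and identically distributed, with $\bm x_i\in\mathbb R^p$ and $p$ fixed. Write $\cF_n$ for the full data. Up to a term free of $\be$, one observation contributes
\[
\ell(\be;z)=y\,u(\be^T\bm x)-\psi\{u(\be^T\bm x)\}
\]
to the log-likelihood, where $\psi$ is the cumulant function and $u$ determines the link. Put $\ell_i(\be)=\ell(\be;z_i)$ and $L_m=\sum_{i\le m}\ell_i$. The full data MLE $\bh$ maximizes $L_n$ over a compact convex set $\Lambda$. Norms of matrices and of higher derivatives are operator norms. For an integer $k\ge2$ we assume the following.

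\begin{itemize}
\item[] (A.1): The function $\ell(\cdot\,;z)$ has $k+1$ continuous derivatives on $\Lambda$. There are a known function $\xi(z)\ge1$ with $E\xi(z)^2\le M^2$, and constants $A\ge1$ and $a_j\le A^{j+1}$, such that
\[
\|D^{j+1}\ell(\be;z)\|\le j!\,a_j\,\xi(z),\qquad \be\in\Lambda,\quad 0\le j\le k .
\]
\item[] (A.2): The expected log-likelihood has a unique maximizer $\bt$ in $\Lambda$. It is an interior point, and the eigenvalues of $\cI=-E\nabla^2\ell(\bt;z)$ are at least $\lambda>0$.
\end{itemize}

The model need not be correct. For $k=2$, the conditions used by \citet{Ai21} give (A.1): if the linear predictor stays in a compact set on which $u$ and $\psi\circ u$ are three times continuously differentiable, and $E\|\bm x\|^6<\infty$, take $\xi(z)=(1+|y|)(1+\|\bm x\|)^3$.

Suppose instead that $\bm x$ is bounded, $Ey^2<\infty$, and $u$ and $\psi\circ u$ are analytic on a compact interval containing the linear predictors. By Cauchy's estimate, (A.1) then holds for all $k$ with $\xi(z)=1+|y|$ and a single $A$. We call this the \emph{analytic case}. It includes logistic, probit, Poisson and negative binomial regression with bounded covariates.

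\subsection{A Balanced Subsampling Algorithm and its Properties}

A weighted subsample is a vector of weights $w_i\ge0$. Its size is the number of positive weights, and its log-likelihood is $L^*=\sum_iw_i\ell_i$. In sampling with replacement, $w_i$ is the number of times that $z_i$ is drawn, divided by $r\pi_i$, where $\pi_i$ is its sampling probability. These weights are design-unbiased:
\begin{equation}\label{eq:unbiased}
E(w_i\mid\cF_n)=1,\qquad i=1,\dots,n .
\end{equation}

Let $\cA_k$ be the set of multi-indices $\alpha\in\{0,1,\dots\}^p$ with $1\le|\alpha|\le k$. For a centre $\bm c\in\Lambda$ define
\[
\bm\phi_{\bm c}(z)=\big(\xi(z),\ (\partial^\alpha\ell(\bm c;z))_{\alpha\in\cA_k}\big)\in\mathbb R^q,\qquad q=\binom{p+k}{p}.
\]
A \emph{reduction with centre $\bm c$} acts on a subsample of size greater than $q$. Take $q+1$ of its points and a vector $\bm d\ne\bm0$ supported on them with $\sum_id_i\bm\phi_{\bm c}(z_i)=\bm0$. Since $\xi>0$, the vector $\bm d$ has entries of both signs. Let $t_+$ and $t_-$ be the largest numbers for which $\bm w+t_+\bm d$ and $\bm w-t_-\bm d$ are nonnegative. Move to the first of these vectors with probability $t_-/(t_++t_-)$, and otherwise to the second. A reduction removes at least one point. It changes neither $\sum_iw_i\bm\phi_{\bm c}(z_i)$ nor the conditional mean of $\bm w$.

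Fix $r\ge q$ and a pilot size $r_0<n$. Let $J=\lceil\log_2(n/r_0)\rceil$ and $m_j=\min(2^jr_0,n)$ for $0\le j\le J$. The \emph{balanced algorithm} has three steps.
\begin{enumerate}
\item Read $z_1,\dots,z_{r_0}$, give them weight one, and let $\bm c_0$ be their MLE over $\Lambda$. Apply reductions with centre $\bm c_0$ until at most $r$ points remain.
\item For $j=0,\dots,J-1$, read $z_{m_j+1},\dots,z_{m_{j+1}}$ one at a time. Add each with weight one, and apply a reduction with centre $\bm c_j$ whenever the size exceeds $r$. Then let $\bm c_{j+1}$ be the stationary point of $L^*$ in $\Lambda$ nearest to $\bm c_j$, or $\bm c_j$ if there is none.
\item Return the weighted subsample and $\bs=\bm c_J$.
\end{enumerate}

Each observation is read once, at most $\max(r_0,r+1)$ observations are held at any time, and \eqref{eq:unbiased} holds. If $\ell$ is concave in $\be$, a stationary point of $L^*$ is simply a weighted MLE.

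\begin{theorem}\label{thm:upper}
Assume (A.1) and (A.2). For every $\epsilon\in(0,1)$ there are constants $C_\epsilon$ and $r_\epsilon$, not depending on $k$, $n$, $r$ or $r_0$, with the following property. If $n>r_0\ge r_\epsilon$ and $r\ge\binom{p+k}{p}$, then with probability at least $1-\epsilon$,
\begin{equation}\label{eq:upper}
\|\bs-\bh\|\le
\begin{cases}
C_\epsilon\,a_2\,n^{-1}\log(2n/r_0), & k=2,\\[2pt]
C_\epsilon^k\,a_k\,n^{-1}r_0^{\,1-k/2}, & k\ge3 .
\end{cases}
\end{equation}
The event in question depends only on $\cF_n$, and on it the bound holds for every outcome of the randomization.
\end{theorem}

Theorem~\ref{thm:upper} replaces the rate $r^{-1/2}$ in Theorems 1 and 7 of \citet{Ai21}. It does not conflict with the optimality of their probabilities, which is optimality among independent draws. The first consequence concerns small subsamples.

\begin{corollary}\label{cor:eff}
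Assume (A.1) and (A.2) with $k=2$, and fix $r=(p+1)(p+2)/2$. If $n>r_0\to\infty$, however slowly $r_0$ grows, then $\sqrt n(\bs-\bh)\to\bm0$ and $-n^{-1}\nabla^2L^*(\bs)\to\cI$ in probability. In particular, if the model is correct, $\sqrt n(\bs-\bt)\to N(\bm0,\cI^{-1})$ in distribution.
\end{corollary}

Wald intervals computed from the subsample alone therefore have asymptotically the same length and coverage as those from the full data. The second consequence concerns growing subsamples.

\begin{corollary}\label{cor:analytic}
In the analytic case, assume (A.2) and use the largest $k$ with $\binom{p+k}{p}\le r$. If $r\to\infty$ and $n>r_0\to\infty$, then for every $\gamma>0$, with probability tending to one,
\[
\|\bs-\bh\|\le n^{-1}\exp\{-(1/2-\gamma)(p!\,r)^{1/p}\log r_0\}.
\]
\end{corollary}

\section{Optimal Subsampling Rates}\label{sec:opt}

We now ask whether these bounds can be improved. Let $\bm x$ be uniform on $[-1,1]^p$, let $\Lambda$ be the unit ball, and let $y$ given $\bm x$ have mean $\mu(\bt^T\bm x)$. We consider two models, each near a point $\be_0$.
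\begin{itemize}
\item[] Model L (logistic regression): $\mu(s)=1/(1+e^{-s})$ and $\be_0=(1/4,0,\dots,0)^T$.
\item[] Model P (Poisson regression): $\mu(s)=e^s$ and $\be_0=\bm0$.
\end{itemize}
Split the data into a first block $Z=(z_1,\dots,z_m)$ and the rest $Z'=(z_{m+1},\dots,z_n)$. In this section $\bt$ is drawn uniformly from $\be_0+[-m^{-1/2},m^{-1/2}]^p$, and $P$ is the joint law of $\bt$, the data and any randomization. The lower bounds are thus local minimax bounds. The upper bounds hold uniformly over this cube. Define
\[
H=H(r,m)=(p!\,r)^{1/p}\times
\begin{cases}
\log m^{1/2}&\text{in Model L},\\
\log(r^{1/p}m^{1/2})&\text{in Model P}.
\end{cases}
\]

\subsection{Optimality among Weighted Subsamples}

A procedure with limited storage must at some time replace the data read so far by a subsample. The next theorem gives the cost of doing this once, even when no later observation is discarded.

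\begin{theorem}\label{thm:sub}
In Model L or P, let $r\to\infty$, $m/r\to\infty$ and $n\ge2m$, and fix $\gamma>0$.
\begin{itemize}
\item[(i)] The balanced algorithm with $r_0=m$ and the largest admissible $k$ satisfies
\[
P\{\|\bs-\bh\|\le n^{-1}e^{-(1-\gamma)H}\}\to1 .
\]
The same holds if no reductions are made after Step 1.
\item[(ii)] Let $w_1,\dots,w_m\ge0$ be any weights computed from $Z$, possibly at random, such that at most $r$ are positive and $\sum_iw_i\le m^2$. If $\bs$ maximizes $\sum_{i\le m}w_i\ell_i+\sum_{i>m}\ell_i$ over $\Lambda$, then
\[
P\{\|\bs-\bh\|\le n^{-1}e^{-(1+\gamma)H}\}\to0 .
\]
\end{itemize}
\end{theorem}

Design-unbiased weights satisfy $\sum_iw_i\le m^2$ with probability at least $1-1/m$, so part (ii) covers all of them, whatever computation is used to choose them. The optimal error is $n^{-1}e^{-(1+o(1))H}$, uniformly in $n\ge2m$. The balanced algorithm attains it although it keeps only $r$ points of the whole data. Model L shows that the constant $1/2$ in Corollary~\ref{cor:analytic} cannot be increased.

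\subsection{Optimality among All One-Pass Procedures}

Theorem~\ref{thm:sub} does not cover procedures that store side information, use another estimator, or try to repair an early error later. To include them we count memory. An \emph{$(r,B)$-procedure} examines $Z$ in any manner and keeps a string of $B$ bits and at most $r$ of the observations, stored exactly. Its estimator $\bs$ is any measurable function of what it has kept and of all of $Z'$. Randomization is allowed.

\begin{theorem}\label{thm:bits}
In Model L or P, let $r\to\infty$, $m/r\to\infty$ and $n\ge2m$. Fix $\kappa>0$, and put
\[
B=\lfloor\kappa rH/\log2\rfloor,\qquad \vartheta=\{\kappa(p+1)\}^{1/(p+1)} .
\]
For every $\gamma\in(0,\vartheta)$ the following hold.
\begin{itemize}
\item[(i)] Every $(r,B)$-procedure satisfies $P\{\|\bs-\bh\|\le n^{-1}e^{-(\vartheta+\gamma)H}\}\to0$.
\item[(ii)] Some $(0,B)$-procedure satisfies $P\{\|\bs-\bh\|\le n^{-1}e^{-(\vartheta-\gamma)H}\}\to1$.
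\end{itemize}
\end{theorem}

With its weights rounded, the balanced algorithm is an $(r,B)$-procedure with $\kappa=1+o(1)$; see Remark~\ref{rem:round} in the Appendix. Hence no procedure with the same memory improves its exponent by more than the factor $(p+1)^{1/(p+1)}$. This factor is below $1.45$ and tends to one as $p$ grows. Part (ii) shows that it cannot be removed: rounded Taylor coefficients of $L_m$ gain exactly this much.

A one-pass procedure that never holds more than $r$ observations and $B$ bits is an $(r,B)$-procedure for every $m$. Taking $m=\lceil r\log r\rceil$ gives $H(r,m)\sim H(r,r)$. So the order $r^{1/p}\log r$ of the exponent in Corollary~\ref{cor:analytic} with $r_0=r$ is also the best possible for such procedures, for any fixed $\kappa$.

\section{Practical Consideration and Implementation}\label{sec:practice}

A reduction solves one linear system of order $q$, and the centre is recomputed only $J$ times, each time from at most $r$ points. For fixed $r$ the pass takes time linear in $n$.

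The proof of Theorem~\ref{thm:upper} uses only that reductions preserve $\sum_iw_i\bm\phi_{\bm c}(z_i)$ and keep the weights nonnegative. One may therefore collect $b$ observations in a buffer and reduce them together. Once the vectors $\bm\phi_{\bm c}(z_i)$ are available, the method of \citet{MJF19} does this in $O(bq+q^4\log b)$ operations. For $k=2$ and $b$ a large enough power of $p$, the pass then costs $O(np^2)$. This is the cost of the mV probabilities of \citet{Ai21}. It exceeds the $O(np)$ cost of their mVc probabilities and of the one-step estimator.

The results have three limitations. The dimension $p$ is fixed, and the constants depend on it. The algorithm reads every response, so it does not apply when responses are costly to measure. The lower bounds are proved for Models L and P. Some restriction on the model is necessary, since linear regression has $a_2=0$ and \eqref{eq:upper} then gives error zero. We do not determine the exponent for every individual GLM.

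\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:upper}}

Let $L_0^*=L_{m_0}$. For $j\ge1$, let $L_j^*$ be the weighted log-likelihood after $z_{m_j}$ has been processed. Put
\[
E_i=L^*_{i+1}-L^*_i-(L_{m_{i+1}}-L_{m_i}),\qquad\text{so that}\qquad L_j^*=L_{m_j}+\sum_{i<j}E_i .
\]
The function $E_i$ is the total change caused by the reductions with centre $\bm c_i$. Let $Y_m=\sum_{l\le m}\xi(z_l)$.

\begin{lemma}\label{lem:taylor}
For $\be\in\Lambda$ and $0\le i<J$,
\[
\|\nabla E_i(\be)\|\le2Y_{m_{i+1}}a_k\|\be-\bm c_i\|^k,\qquad
\|\nabla^2E_i(\be)\|\le2Y_{m_{i+1}}ka_k\|\be-\bm c_i\|^{k-1}.
\]
\end{lemma}

\begin{proof}
Reductions preserve $\sum_lw_l\xi(z_l)$. Hence $E_i$ is the difference of two weighted log-likelihoods, each with $\sum_lw_l\xi(z_l)=Y_{m_{i+1}}$. By (A.1), $\|D^{k+1}E_i\|\le2Y_{m_{i+1}}k!\,a_k$. The derivatives of $E_i$ of orders $1,\dots,k$ vanish at $\bm c_i$, so Taylor's theorem gives both bounds.
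\end{proof}

\noindent{\it Step 1: a good event.}
Let $\nu=M+1$. Choose $0<\tau\le\min\{1/(4A),\lambda/(256\nu A^3)\}$ such that the ball $U=\{\|\be-\bt\|\le\tau\}$ lies in the interior of $\Lambda$. Since $k(2A\tau)^{k-1}\le4A\tau$, we have
\begin{equation}\label{eq:tau}
8\nu kA^{k+1}(2\tau)^{k-1}\le\lambda/8\qquad\text{for all }k\ge2 .
\end{equation}
Put $G_j=\|\nabla L_{m_j}(\bt)\|$ and $\rho_j=Dr_0^{-1/2}2^{-2j/5}$, where $D$ is chosen below. Let $\mathcal E$ be the event that
\begin{itemize}
\item[(a)] $Y_{m_j}\le\nu m_j$ and $\|m_j^{-1}\nabla^2L_{m_j}(\bt)+\cI\|\le\lambda/4$ for $0\le j\le J$;
\item[(b)] $G_j\le\lambda m_j\rho_j/8$ for $0\le j\le J$;
\item[(c)] $\bm c_0$ and $\bh$ are within $\tau/2$ of $\bt$.
\end{itemize}
We have $m_j\ge2^{j-1}r_0$ and $EG_j^2\le A^2M^2m_j$. By Chebyshev's inequality, (a) fails with probability at most $C\sum_jm_j^{-1}\le C/r_0$. Likewise (b) fails with probability at most $C\sum_j(m_j\rho_j^2)^{-1}\le C/D^2$.

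For (c), (A.2) and compactness give $\Delta>0$ such that $E\{\ell(\be;z)-\ell(\bt;z)\}\le-\Delta$ whenever $\|\be-\bt\|\ge\tau/2$. When $Y_m\le\nu m$, the function $m^{-1}\{L_m(\cdot)-L_m(\bt)\}$ is $A\nu$-Lipschitz, and so is its mean. Chebyshev's inequality on a fixed finite net shows that they differ by less than $\Delta$ on all of $\Lambda$, except with probability $C/m$. Applying this with $m=r_0$ and $m=n$ gives (c).

Choose $D$, and then $r_\epsilon$, so that $P(\mathcal E)\ge1-\epsilon/2$ and $\rho_0\le\tau/4$. These choices depend only on $\epsilon,p,\Lambda,A,M,\lambda,\tau$ and $\Delta$.

From now on we work on $\mathcal E$. By (a) and the bound on third derivatives, $-\nabla^2L_{m_j}\succeq\lambda m_jI/2$ on $U$. With (b) and (c) this gives
\begin{equation}\label{eq:start}
\|\bm c_0-\bt\|\le\frac{2G_0}{\lambda m_0}\le\frac{\rho_0}{4},\qquad
\|\bh-\bt\|\le\frac{2G_J}{\lambda n}\le\frac{\rho_J}{4}.
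\end{equation}
Also $2Y_{m_{i+1}}\le4\nu m_i$ and $\sum_{i<j}m_i\le2m_j$.

\medskip\noindent{\it Step 2: the centres.}
We prove by induction that $\|\bm c_j-\bt\|\le\rho_j$. Suppose that this holds for all $i<j$, where $j\ge1$. By Lemma~\ref{lem:taylor} and \eqref{eq:tau}, $\sum_{i<j}\|\nabla^2E_i\|\le\lambda m_j/8$ on $U$. Hence
\begin{equation}\label{eq:concave}
-\nabla^2L_j^*\succeq\lambda m_jI/4\qquad\text{on }U .
\end{equation}
Summing a geometric series gives $\sum_{i<j}m_i\rho_i\le4m_j\rho_j$. By Lemma~\ref{lem:taylor}, (b) and \eqref{eq:tau},
\begin{equation}\label{eq:grad}
\|\nabla L_j^*(\bt)\|\le G_j+4\nu a_k\sum_{i<j}m_i\rho_i^k
\le G_j+16\nu A^{k+1}\rho_0^{k-1}m_j\rho_j\le\frac{3\lambda m_j\rho_j}{16}.
\end{equation}
By \eqref{eq:concave} and \eqref{eq:grad}, the outward derivative of $L_j^*$ is negative on the boundary of $U$. So $L_j^*$ has exactly one stationary point in $U$, and its distance from $\bt$ is at most $4\|\nabla L_j^*(\bt)\|/(\lambda m_j)\le\rho_j$. This point is within $\tau/2$ of $\bm c_{j-1}$, whereas points outside $U$ are at distance at least $3\tau/4$ from $\bm c_{j-1}$. It is therefore $\bm c_j$.

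\medskip\noindent{\it Step 3: comparison with the MLE.}
Since $\nabla L_n(\bh)=\bm0$, \eqref{eq:concave} and Lemma~\ref{lem:taylor} give
\begin{equation}\label{eq:final}
\|\bs-\bh\|\le\frac{4\|\nabla L_J^*(\bh)\|}{\lambda n}\le\frac{16\nu a_k}{\lambda n}\sum_{i<J}m_i\|\bh-\bm c_i\|^k .
\end{equation}
Here $\|\bh-\bm c_i\|\le2\rho_i$. For $k\ge3$ the sum is at most
\[
(2D)^kr_0^{1-k/2}\sum_{i\ge0}2^{i(1-2k/5)}\le8(2D)^kr_0^{1-k/2},
\]
which proves \eqref{eq:upper}.

For $k=2$, \eqref{eq:start} and the first inequality in \eqref{eq:grad} give $\|\bm c_j-\bt\|\le C(G_j+D^22^{j/5})/m_j$. Using \eqref{eq:start} again for $\bh$, the sum in \eqref{eq:final} is at most
\[
C\sum_{j\le J}G_j^2/m_j+CD^4/r_0 .
\]
The first term depends only on the data and has mean at most $C(J+1)\le C\log(2n/r_0)$. Markov's inequality, at level $\epsilon/2$, completes the proof. \qed

\begin{remark}\label{rem:round}
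The proof leaves room for rounding. It uses only $\|\bm c_0-\bt\|\le\rho_0$, so $\bm c_0$ may be rounded to multiples of $1/r_0$ before use. Suppose also that the weights are rounded down after Step 1 of the algorithm, with $\sum_i|\Delta w_i|\xi(z_i)\le\eta\le1$. This adds to each $L_j^*$, $j\ge1$, a function whose gradient and Hessian are at most $A^2\eta$. For large $r_0$, \eqref{eq:concave} still holds, and \eqref{eq:grad} holds with $1/4$ in place of $3/16$. The right side of \eqref{eq:final} increases by $4A^2\eta/(\lambda n)$. On $\mathcal E$ it suffices to round the weights to multiples of $\eta/(\nu r_0)$, and each is at most $\nu r_0$. With $r_0=m$ and $\eta=e^{-H}$, the weights and the centre occupy $(1+o(1))rH/\log2$ bits.
\end{remark}

\subsection{Proof of Corollaries~\ref{cor:eff} and~\ref{cor:analytic}}

The first assertion of Corollary~\ref{cor:eff} follows from \eqref{eq:upper}. The last then follows from the asymptotic normality of $\bh$. On $\mathcal E$, Lemma~\ref{lem:taylor} and (A.1) give
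\[
n^{-1}\|\nabla^2L_J^*(\bs)-\nabla^2L_n(\bt)\|\le C\rho_0\to0,
\]
and $-n^{-1}\nabla^2L_n(\bt)\to\cI$ by the law of large numbers.

In Corollary~\ref{cor:analytic}, $k\sim(p!\,r)^{1/p}$. For fixed $\epsilon$,
\[
\log(C_\epsilon^kA^{k+1}r_0^{1-k/2})=-(1/2+o(1))k\log r_0 .
\]
Since $\epsilon$ is arbitrary, the claim follows. \qed

\subsection{Lemmas for Theorems~\ref{thm:sub} and~\ref{thm:bits}}

In the rest of the Appendix, $r$ is large, $k_*=(p!\,r)^{1/p}$, and $k$ is an integer of the same order as $k_*$. Constants $C$ and $c>0$ may change from line to line and do not depend on $k,m,n,r$ or the procedure. In particular, $C^k$ absorbs polynomials in $k$. Let $\rho=m^{-1/2}$, let $\theta$ be the first coordinate of $\be_0$, and set
\[
(\omega,s_\alpha)=(\rho,\ |\alpha|!)\quad\text{in Model L},\qquad
(\omega,s_\alpha)=(\rho/k,\ 1)\quad\text{in Model P}.
\]
We use repeatedly that
\begin{equation}\label{eq:orders}
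k_*\log(1/\omega)\sim H,\qquad k+\log m=o(H),\qquad |\cA_k|\sim k^p/p! .
\end{equation}
Both models satisfy (A.1) with $\xi=1+y$ and $a_k\rho^k\le C^k\omega^k$. Their expected log-likelihoods are uniformly strongly concave on $\Lambda$, so the constants in the proof of Theorem~\ref{thm:upper} are uniform in $\bt$. Moreover, $\|\nabla^2\ell\|\le C$ on $\Lambda$ for all values of $y$.

For $\bm t\in[-1,1]^p$ define
\[
g_\alpha(\bm t)=t_1\bm t^\alpha\mu^{(|\alpha|)}(\theta t_1)/s_\alpha,\qquad
v_\alpha(Z)=\sum_{i\le m}g_\alpha(\bm x_i).
\]
The logistic function is holomorphic for $|s|<\pi$. So in both models, for $\alpha\in\cA_k$, the function $g_\alpha$ is holomorphic and bounded by $C$ on the unit polydisc. Its first two derivatives in $t_1$ are bounded there by $C^k$. For $\|\bm h\|\le C\rho$, Taylor's theorem gives
\begin{equation}\label{eq:expand}
\Big|t_1\mu\{(\be_0+\bm h)^T\bm t\}-t_1\mu(\theta t_1)-\sum_{\alpha\in\cA_k}\frac{s_\alpha}{\alpha!}g_\alpha(\bm t)\bm h^\alpha\Big|\le C^k\omega^k .
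\end{equation}
From $\alpha!\le k^{|\alpha|}\le e^{pk}\alpha!$ and $1\le|\alpha|!/\alpha!\le p^{|\alpha|}$ we get
\begin{equation}\label{eq:scale}
\omega^{|\alpha|}\le\rho^{|\alpha|}s_\alpha/\alpha!\le C^k\omega^{|\alpha|},\qquad\alpha\in\cA_k .
\end{equation}

The plan is as follows. An accurate procedure must nearly determine the vector $(v_\alpha)$ from what it keeps (Lemmas~\ref{lem:decouple} and~\ref{lem:coef}). This vector is too spread out for that to be possible (Lemmas~\ref{lem:nondeg} and~\ref{lem:small}).

\begin{lemma}\label{lem:remez}
Let $Q=\sum_\alpha Q_\alpha\bm t^\alpha$ have degree at most $l$. If $|Q|\le\varepsilon$ on a subset of $[-s,s]^p$ of relative volume at least $\eta$, then $|Q_\alpha|s^{|\alpha|}\le(4p3^p/\eta)^l\varepsilon$ for every $\alpha$.
\end{lemma}

\begin{proof}
Rescale so that $s=1$. The Remez inequality of \citet{BG73} states that $|Q|\le(4p/\eta)^l\varepsilon$ on the whole cube. By Bernstein's inequality, a univariate polynomial of degree $l$ bounded by one on $[-1,1]$ is bounded by $(1+\sqrt2)^l$ on the unit disc. Apply this in each variable and use Cauchy's estimate.
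\end{proof}

\begin{lemma}\label{lem:nondeg}
Let $\dot{\bm g}=(\partial g_\alpha/\partial t_1)_{\alpha\in\cA_k}$. There is $c_0>0$ such that every unit vector $\bm u$ satisfies $P\{|\bm u^T\dot{\bm g}(\bm x)|\ge C^{-k}\}\ge c_0$.
\end{lemma}

\begin{proof}
As $|\cA_k|\le C^k$, we may normalize by $\max_\alpha|u_\alpha|=1$ instead. Put $f=\bm u^T\dot{\bm g}$. We first show that $f$ has a Taylor coefficient at the origin of degree at most $2k+1$ and modulus at least $C^{-k}$. In Model P this is clear, since $f=\sum_\alpha(\alpha_1+1)u_\alpha\bm t^\alpha$.

In Model L write $\mu(s)=\sum_j\mu_js^j$. The expansion
\[
\mu(s)=\frac12+\sum_{l\ge0}\frac{2s}{s^2+(2l+1)^2\pi^2}
\]
shows that $|\mu_j|\ge2\pi^{-j-1}$ for odd $j$. Let $(\alpha_1,\alpha')$ be an index at which $|u_\alpha|=1$, let $d=|\alpha'|$, and write $\bm t=(t_1,\bm t')$. Set $u_{\bm0}=0$. For $j\ge d$, the coefficient of $t_1^{j-d+1}\bm t'^{\alpha'}$ in $\sum_\alpha u_\alpha g_\alpha$ is $\mu_j\theta^jQ(j)$, where
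\[
Q(j)=\sum_{i=d}^ku_{(i-d,\alpha')}\,\theta^{-i}\binom ji .
\]
This is a polynomial in $j$ of degree at most $k$, and it vanishes at $j=0,\dots,d-1$. Its $i$th forward difference at zero is $u_{(i-d,\alpha')}\theta^{-i}$, so $\max_{0\le l\le k}|Q(l)|\ge2^{-k}$. Lagrange interpolation at the nodes $1,3,\dots,2k+1$ gives
\[
\max_{0\le l\le k}|Q(l)|\le\frac{(2k+1)^k}{k!}\max_{j=1,3,\dots,2k+1}|Q(j)| .
\]
Hence some odd $j$ with $d\le j\le2k+1$ has $|Q(j)|\ge(6e)^{-k}$. Differentiating in $t_1$ gives the required coefficient.

Now fix $C_1$ such that this coefficient is at least $C_1^{-k}$ in modulus and $|f|\le C_1^k$ on the unit polydisc. Put $C_0=8p3^p$ and $s=1/(2C_0)$. Let $f_l$ be the Taylor polynomial of $f$ of degree $l\ge2k+1$. By Lemma~\ref{lem:remez}, on at least half of $[-s,s]^p$,
\[
|f_l|\ge\tfrac12C_0^{-l}C_1^{-k}s^{2k+1}.
\]
By Cauchy's estimate, the homogeneous part of $f$ of degree $j$ is at most $C_1^ks^j$ on this cube. So $|f-f_l|\le C_1^ks^l=C_1^k2^{-l}C_0^{-l}$. If $l$ is a large enough constant multiple of $k$, this is at most half of the preceding lower bound. The lemma follows with $c_0=s^p/2$.
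\end{proof}

Let $P_0$ be the law of $Z$ when $\bt=\be_0$, and write $\bm v=(v_\alpha)_{\alpha\in\cA_k}$.

\begin{lemma}\label{lem:small}
Let $\cG$ be a measurable set of first blocks. Let $R(Z)$ be a measurable rule that selects at most $r$ indices. Suppose that, for each index set $R$ and each value of $(z_i)_{i\in R}$, the vectors $\bm v(Z)$ of the blocks $Z\in\cG$ with $R(Z)=R$ and these values lie in a Borel set of volume at most $\cV$. Then
\[
P_0(\cG)\le o(1)+\cV\,e^{o(rH)} ,
\]
where the $o(\cdot)$ terms do not depend on $\cG$, $\cV$ or the rule.
\end{lemma}

\begin{proof}
Let $N=|\cA_k|$, so that $N=O(r)=o(m)$. The sets $\{\bm u^T\dot{\bm g}\ge s\}$ form a class of VC dimension at most $N+1$. Hence the supremum over this class of the difference between empirical and true probabilities has mean at most $C\{(N+1)/m\}^{1/2}$ \citep[Theorem 8.3.23]{V18}. By Lemma~\ref{lem:nondeg}, the following holds with probability $1-o(1)$: for every unit vector $\bm u$, at least $c_0m/2>r$ indices $i\le m$ satisfy $|\bm u^T\dot{\bm g}(\bm x_i)|\ge C^{-k}$.

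On this event, the vectors $\dot{\bm g}(\bm x_i)$, $i\notin R(Z)$, span $\mathbb R^N$. Choose $N$ of them, indexed by $R'$, whose determinant has the largest modulus. By Cramer's rule, each of the others is a combination of these with coefficients in $[-1,1]$. So the matrix with columns $\dot{\bm g}(\bm x_i)$, $i\in R'$, has smallest singular value at least $\sigma=C^{-k}/N$. Call a set $R'$ with this property \emph{regular}.

Now fix disjoint sets $R$ and $R'$ with $|R'|=N$. Condition on all of $Z$ except $(x_{i1})_{i\in R'}$. The conditional density of these $N$ variables is at most $C^N$. The map $\Phi:(x_{i1})_{i\in R'}\mapsto\bm v(Z)$ has the above matrix as its Jacobian. By the bound on second derivatives, $[-1,1]^N$ can be divided into at most $C^{Nk}$ cubes, on each of which the Jacobian varies by at most $\sigma/2$ in norm.

On a cube containing a point at which $R'$ is regular, $\|\Phi(\bm a)-\Phi(\bm a')\|\ge\sigma\|\bm a-\bm a'\|/2$. The preimage in that cube of a set of volume $\cV$ therefore has volume at most $(2/\sigma)^N\cV$. Since $(z_i)_{i\in R}$ is fixed by the conditioning,
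\[
P_0\{Z\in\cG,\ R(Z)=R,\ R'\text{ is regular}\}\le C^{Nk}\cV .
\]
There are at most $(m+1)^{r+N}$ pairs $(R,R')$, and $(m+1)^{r+N}C^{Nk}=e^{o(rH)}$ by \eqref{eq:orders}.
\end{proof}

Let $\Pi$ be the joint law of $(\bt,Z')$. For an event $\cS$ determined by $(Z,Z')$, let $\cS_Z$ be its section at $Z$.

\begin{lemma}\label{lem:decouple}
For each $\eta>0$ there are a constant $K\ge1$ and sets $\Gamma_Z$ of values of $(\bt,Z')$ such that, with $V=\be_0+[-K\rho,K\rho]^p$, the following hold.
\begin{itemize}
\item[(i)] For every $\cS$, we have $P(\cS)\le2\eta+KP_0(\cG)$, where $\cG=\{Z:\Pi(\cS_Z\cap\Gamma_Z)\ge\eta/K\}$.
\item[(ii)] For every $Z$, we have $\bh\in V$ on $\Gamma_Z$. Moreover, $\Pi(\Gamma_Z\cap\{\bh\in F\})\le C\vol(F)/\vol(V)$ for all Borel sets $F\subset V$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Gamma_Z$ be the set on which $\|\bh-\bt\|\le(K-1)n^{-1/2}$ and at least $n/10$ responses in $Z'$ are zero. Each response is zero with probability at least $1/3$, and $n-m\ge n/2$. By this and the argument for \eqref{eq:start}, $(\bt,Z')\in\Gamma_Z$ with probability at least $1-\eta/2$ if $K$ is large.

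Let $W$ be the likelihood ratio of $Z$ under $\bt$ against $\be_0$. Under $P_0$, the ratio for one observation has second moment at most $1+C\rho^2$. Hence $P(W>K)\le(1+C\rho^2)^m/K\le\eta/2$ for large $K$. Given $\bt$, the blocks $Z$ and $Z'$ are independent, so
\[
P(\cS)\le\eta+K\int\Pi(\cS_Z\cap\Gamma_Z)\,P_0(dZ)\le2\eta+KP_0(\cG).
\]
This proves (i).

For (ii), the inclusion $\bh\in V$ is immediate. Fix $Z$ and $\bt$. Condition on the responses in $Z'$, assuming that at least $n/10$ are zero, and on the covariates that have nonzero responses. The remaining covariates are independent and have densities bounded by $C$. For $\bm b\in V$, the score $\nabla L_n(\bm b)$ is a fixed vector minus the sum of $\bm x_i\mu(\bm b^T\bm x_i)$ over these covariates.

Here $s=\bm b^T\bm x\in[-1/2,1/2]$, and $s\mu(s)$ is increasing on this interval. So the map $\bm x\mapsto\bm x\mu(\bm b^T\bm x)$ is injective. Its Jacobian determinant is $\mu(s)^{p-1}\{\mu(s)+s\mu'(s)\}\ge c$. Each summand therefore has density at most $C$.

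Theorem 1 of \citet{BC14} states that, for independent random vectors in $\mathbb R^p$ with densities bounded by $M_i$, the density of the sum is bounded by $(e^{-1}\sum_iM_i^{-2/p})^{-p/2}$. Thus $\nabla L_n(\bm b)$ has conditional density at most $Cn^{-p/2}$.

If $\bh\in V$ and $\|\bh-\bm b\|\le\varepsilon$, then $\nabla L_n(\bh)=\bm0$ and $\|\nabla L_n(\bm b)\|\le Cn\varepsilon$. This has conditional probability at most $Cn^{p/2}\varepsilon^p$, for all $\bm b\in V$ and $\varepsilon>0$. It follows that, given $\bt$, the law of $\bh$ restricted to $\Gamma_Z$ has density at most $Cn^{p/2}$. This law is supported within $Kn^{-1/2}$ of $\bt$. Averaging over $\bt$, whose density is $(2\rho)^{-p}$, bounds the density by
\[
Cn^{p/2}(2Kn^{-1/2})^p(2\rho)^{-p}\le C/\vol(V). \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:coef}
Let $f(\bm b)=f_0+\sum_id_i\,t_{i1}\mu(\bm b^T\bm t_i)$, where $f_0$ is a constant, $\bm t_i\in[-1,1]^p$ and $\sum_i|d_i|\le2m^2$. Suppose that $\Pi(\Gamma_Z\cap\{|f(\bh)|\le Cm^2\omega^k\})\ge c$ for some $Z$. Then
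\[
\Big|\sum_id_ig_\alpha(\bm t_i)\Big|\le C^km^2\omega^{k-|\alpha|},\qquad\alpha\in\cA_k .
\]
\end{lemma}

\begin{proof}
Let $Q$ be the Taylor polynomial of $f$ of degree $k$ at $\be_0$. By \eqref{eq:expand}, $|f-Q|\le C^km^2\omega^k$ on $V$. By Lemma~\ref{lem:decouple}(ii), $|Q|\le C^km^2\omega^k$ on a subset of $V$ of relative volume at least $c$. The coefficient of $(\bm b-\be_0)^\alpha$ in $Q$ is $(s_\alpha/\alpha!)\sum_id_ig_\alpha(\bm t_i)$. Now apply Lemma~\ref{lem:remez} and \eqref{eq:scale}.
\end{proof}

All these bounds are uniform over procedures. In the lower bounds below we may therefore condition on the random seed and treat the procedure as deterministic.

\subsection{Proof of Theorem~\ref{thm:sub}}

(i) Here $k\sim k_*$. By Theorem~\ref{thm:upper} and \eqref{eq:orders}, with probability at least $1-\epsilon$,
\[
n\|\bs-\bh\|\le(CC_\epsilon)^km\,\omega^k=e^{-(1+o(1))H},
\]
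and $\epsilon$ is arbitrary. If no reductions are made after Step 1, Lemma~\ref{lem:taylor} still holds and the proof is unchanged.

(ii) Let $k=\lceil(1+\gamma/2)k_*\rceil$ and $k'=\lceil(1+\gamma/4)k_*\rceil$. By \eqref{eq:orders}, $e^{-(1+\gamma)H}\le\omega^k$. So it suffices to show that $\cS=\{\|\bs-\bh\|\le\omega^k/n\}$ has probability tending to zero. Fix $\eta>0$ and take $\cG$ from Lemma~\ref{lem:decouple}. We show that $P_0(\cG)\to0$.

Let $L^*=\sum_{i\le m}w_i\ell_i+\sum_{i>m}\ell_i$, and let $f$ be the first coordinate of $\nabla L^*-\nabla L_n$. This function depends only on $Z$. It has the form in Lemma~\ref{lem:coef}, with $d_i=1-w_i$ and $\bm t_i=\bm x_i$. On $\cS_Z\cap\Gamma_Z$ both $\bh$ and $\bs$ are interior maximizers, so
\[
|f(\bh)|\le\|\nabla L^*(\bh)-\nabla L^*(\bs)\|\le C(m^2+n)\omega^k/n\le Cm^2\omega^k .
\]
Let $R(Z)$ be the support of the weights. For $Z\in\cG$, Lemma~\ref{lem:coef} gives
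\[
\Big|v_\alpha(Z)-\sum_{i\in R(Z)}w_ig_\alpha(\bm x_i)\Big|\le\varepsilon:=C^km^2\omega^{k-k'},\qquad\alpha\in\cA_{k'} .
\]
By \eqref{eq:orders}, $\log\varepsilon=-(\gamma/4+o(1))H$, and $N=|\cA_{k'}|\ge(1+\gamma/5)r$.

Fix $R$ and $(z_i)_{i\in R}$. Round the weights, which lie in $[0,m^2]$, down to multiples of $\varepsilon/(Cr)$. This changes each sum by at most $\varepsilon$. Hence $(v_\alpha)_{\alpha\in\cA_{k'}}$ lies in one of at most $(Crm^2/\varepsilon)^r$ fixed cubes of side $4\varepsilon$. Their total volume $\cV$ satisfies
\[
\log\cV\le(N-r)\log\varepsilon+O(r\log m)\le-c\,rH .
\]
Lemma~\ref{lem:small}, applied with $k'$, gives $P_0(\cG)\to0$. Thus $\limsup P(\cS)\le2\eta$ for every $\eta>0$. \qed

\subsection{Proof of Theorem~\ref{thm:bits}}

We have $\sum_{\alpha\in\cA_k}(k-|\alpha|)=\binom{p+k}{p+1}-k$. Therefore, if $k\sim\zeta k_*$ for a constant $\zeta>0$, \eqref{eq:orders} gives
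\begin{equation}\label{eq:count}
\log(1/\omega)\sum_{\alpha\in\cA_k}(k-|\alpha|)\sim\frac{\zeta^{p+1}}{p+1}\,rH,
\qquad\text{while}\qquad B\log2\sim\frac{\vartheta^{p+1}}{p+1}\,rH .
\end{equation}

(i) Let $k=\lceil(\vartheta+\gamma/2)k_*\rceil$ and $\cS=\{\|\bs-\bh\|\le\omega^k/n\}$. Fix $\eta>0$, take $\cG$ from Lemma~\ref{lem:decouple}, and put $\delta=\eta/K$. As before, it suffices to show that $P_0(\cG)\to0$.

Fix the retained index set, the retained observations and the bit string. Consider the blocks in $\cG$ that lead to them. Call two such blocks $Z$ and $\bar Z$ \emph{linked} if
\[
\Pi(\cS_Z\cap\Gamma_Z\cap\cS_{\bar Z}\cap\Gamma_{\bar Z})\ge\delta^2/2 .
\]
For a given $Z'$ the procedure returns the same $\bs$ for both blocks. On this intersection, the two full data MLEs are therefore stationary points within $2\omega^k/n$ of each other.

Let $f$ be the first coordinate of the score of $Z$ minus the score of $\bar Z$. The contribution of $Z'$ cancels, so $f$ is also the first coordinate of the difference of the two full data scores. At the MLE $\bh$ of $(Z,Z')$, one of these scores is zero and the other is at most $C\omega^k$. Hence $|f(\bh)|\le C\omega^k$ on the intersection. By Lemma~\ref{lem:coef}, linked blocks satisfy
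\begin{equation}\label{eq:box}
|v_\alpha(Z)-v_\alpha(\bar Z)|\le C^km^2\omega^{k-|\alpha|},\qquad\alpha\in\cA_k .
\end{equation}

There cannot be $l=\lceil2/\delta\rceil$ blocks of which no two are linked. Otherwise Bonferroni's inequality would give
\[
1\ge l\delta-l(l-1)\delta^2/4>l\delta/2\ge1 .
\]
Take a maximal family with no two members linked. Every block under consideration is linked to a member of it. So their vectors $\bm v(Z)$ lie in fewer than $l$ boxes of the form \eqref{eq:box}.

Summing over the $2^B$ strings, the hypothesis of Lemma~\ref{lem:small} holds with
\[
\log\cV\le B\log2-\log(1/\omega)\sum_{\alpha\in\cA_k}(k-|\alpha|)+o(rH)\le-c\,rH .
\]
The last step is \eqref{eq:count} with $\zeta=\vartheta+\gamma/2$. Hence $P_0(\cG)\to0$.

(ii) Let $k=\lfloor(\vartheta-\gamma/2)k_*\rfloor$. Let $\bm c$ be the MLE of $Z$, rounded to multiples of $1/m$, and put $b_\alpha=\rho^{|\alpha|}\partial^\alpha L_m(\bm c)/\alpha!$. With probability tending to one, $Y_m\le Cm$. Then $|b_\alpha|\le C^km\,\omega^{|\alpha|}$ for $\alpha\in\cA_k$, by \eqref{eq:scale}.

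Store $\bm c$ and, for each $\alpha\in\cA_k$, the multiple $\tilde b_\alpha$ of $\omega^k$ nearest to $b_\alpha$. By \eqref{eq:orders} and \eqref{eq:count}, this takes at most $B$ bits. If the bound on $b_\alpha$ fails, store anything. Put
\[
Q(\be)=\sum_{\alpha\in\cA_k}\tilde b_\alpha\{(\be-\bm c)/\rho\}^\alpha ,
\]
and let $\bs$ maximize $Q+\sum_{i>m}\ell_i$ over the ball $U'=\{\|\be-\bm c\|\le\rho\log m\}$.

By Taylor's theorem and the size of the rounding errors, the gradient and Hessian of $Q-L_m$ on $U'$ are at most
\[
\varepsilon=(C\log m)^km^2\omega^k=e^{-(\vartheta-\gamma/2+o(1))H}.
\]
With probability tending to one, $\bh$ is a stationary point of $L_n$ in $U'$, and $-\nabla^2L_n\succeq\lambda nI/2$ on $U'$. The objective is then strongly concave on $U'$ with modulus $\lambda n/4$, and its gradient at $\bh$ is at most $\varepsilon$. Therefore
\[
\|\bs-\bh\|\le4\varepsilon/(\lambda n)\le n^{-1}e^{-(\vartheta-\gamma)H}. \qquad\qed
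\]

\end{document}
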